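\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Jac{\operatorname{Jac}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}

\title{Functions with two poles and maximal curves of genus $3$ in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q>2$ be an odd power of $2$ and let $m=\lfloor 2\sqrt q\rfloor$. Nart and Ritzenthaler proved that $N_q(3)=q+1+3m$ if $m\equiv1,5,7\pmod 8$, and that $N_q(3)\ge q+1+3m-3$ if $m\equiv 0,2,6\pmod 8$. We give a short proof. In all cases the required curve is $y^2+y=f(x)$, $z^2+z=f(x+c)$, where $f(x)=x+a/x+r$ and $c$ is $1$ or $\sqrt a$. We also prove, by adding partial fractions, their criterion for three ordinary elliptic curves to admit an Artin-Schreier cover by a genus $3$ curve. Neither proof uses plane quartics or a classification of curves with automorphisms.
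\end{abstract}

Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\F_q$, and call a curve \emph{maximal} if it has that many. With $m=\lfloor2\sqrt q\rfloor$, the Serre-Weil bound reads $N_q(g)\le q+1+gm$. In genus $3$ it is hard to decide when equality holds, because an abelian threefold may be the quadratic twist of a Jacobian without being a Jacobian; see \cite{survey} for an account of this obstruction. For $q=2^n>2$ nonsquare, Nart and Ritzenthaler \cite{NR} proved equality when $m\equiv1,5,7\pmod8$, and hence for infinitely many $q$. They deduced it from a criterion for three ordinary elliptic curves to be the intermediate curves of a $C_2\times C_2$ cover of the line.

Their proof starts from the genus $3$ curve. It takes four families of ordinary curves from earlier classifications, finds Weierstrass equations for the twelve elliptic quotients, identifies some twists by Galois cohomology, and then solves for the parameters. The maximal curves come from two of these families, with the help of a study of rational $8$-torsion. The only later exposition we know, \cite[Sec.5.1]{survey}, follows the same route.

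In this article we start from the line. A cover is then a relation $f_1+f_2+f_3=0$ between rational functions with two simple poles each, and the elliptic quotients can be read off from the coefficients. The maximal curves all come from one identity: for $f(x)=x+a/x+r$,
\begin{equation}\label{key}
f(x)+f(x+c)=\frac{ac}{x(x+c)}+c=\frac ac\left(u+\frac1u\right)+c,\qquad u=\frac{x}{x+c}.
\end{equation}
A single family suffices because we allow the third quotient to be the Frobenius conjugate of the other two.

The tools are not new. Fibre products of Artin-Schreier curves were used systematically by van der Geer and van der Vlugt to find curves with many points. Their curves attached to dual Melas codes (see \cite[Sec.2 and Prop.3.14]{GV}, which draws on \cite{melas}) are fibre products of curves $y^2+y=\alpha x+\beta/x$, and are the closest precedent for case (b) of section 2. Klein four covers of the line in characteristic $2$ were also studied by Glass \cite{glass}. Taking a Frobenius conjugate as one elliptic factor is a device used by Mestre \cite{mestre} in odd characteristic.

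In section 1 we recall the standard facts that we need and prove a congruence by a parity count. In section 2 we prove the criterion for ordinary triples \cite[Thms.3.1, 3.3]{NR} (Theorem \ref{triples}). The statement on supersingular triples in \cite{NR} is quoted there from an earlier paper, and we do not treat it. In section 3, which is independent of section 2, we prove the theorem on curves with many points \cite[Thm.4.1]{NR} (Theorem \ref{main}) and its corollaries. As in \cite{NR}, no value of $N_q(3)$ is obtained for $m\equiv3,4\pmod 8$.\bigskip

\noindent{\bf Notations.}
Throughout, $k=\F_q$ with $q=2^n$, $n\ge1$. We write $k_2$ for its quadratic extension, $\sigma$ for the nontrivial automorphism of $k_2/k$, and $\tr\colon k\to\F_2$ for the trace. Recall that $\tr(c^2)=\tr(c)$, and that $y^2+y=c$ is solvable in $k$ if and only if $\tr(c)=0$.

Curves are smooth, projective and absolutely irreducible, and are given by affine equations for their function fields. Poles are counted over $\overline k$. A genus one curve over $k$ has a rational point, and we regard it as an elliptic curve; its isomorphism class does not depend on the choice of origin. The fractional part of a real number $s$ is $\{s\}$.

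\section{Artin-Schreier covers and ordinary elliptic curves}

\subsection{Fibre products}

\begin{definition}[\cite{NR}]
Let $E_1,E_2,E_3$ be elliptic curves over $k$. An \emph{Artin-Schreier cover} of $(E_1,E_2,E_3)$ is a genus $3$ curve $C$ with a Galois map $C\to\P^1$ over $k$, of group $C_2\times C_2$, whose three intermediate curves are $k$-isomorphic to $E_1,E_2,E_3$.
\end{definition}

We use the classical description of double covers of the line (cf. \cite[Sec.3.7]{stich}). Every separable double cover of $\P^1$ by a curve over $k$ can be written
$$X_f\colon\quad y^2+y=f(x),$$
where $f\in k(x)$ is nonconstant and each pole $P$ of $f$ has odd order $n_P$. Conversely, any such $f$ defines a curve. It is ramified exactly over the poles, and its genus is given by
\begin{equation}\label{genus}
2g+2=\sum\nolimits_P(n_P+1).
\end{equation}

Let $f_1,f_2,f_3\in k(x)$ be nonconstant, with only simple poles, and suppose that $f_1+f_2+f_3=0$. None of them has the form $h^2+h$ with $h\in\overline k(x)$, so the equations
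$$y_1^2+y_1=f_1(x),\qquad y_2^2+y_2=f_2(x)$$
define a curve $C$, the \emph{fibre product}. It is a $C_2\times C_2$ cover of $\P^1$ with intermediate curves $X_{f_1},X_{f_2},X_{f_3}$, the last one being generated by $y_1+y_2$. As for any such cover, there is a $k$-isogeny (\cite[Thm.B]{kani}, \cite[Sec.2]{GV})
\begin{equation}\label{split}
\Jac(C)\sim\Jac(X_{f_1})\times\Jac(X_{f_2})\times\Jac(X_{f_3}).
\end{equation}
In particular, if each $f_i$ has exactly two poles, then the $X_{f_i}$ are elliptic and $C$ has genus $3$. If $X_{f_i}$ has $q+1+t_i$ rational points, then $C$ has $q+1+t_1+t_2+t_3$.

\subsection{Ordinary elliptic curves}

For $a\in k^*$ and $r\in k$, consider the elliptic curve
$$E(a,r)\colon\quad y^2+y=x+\frac ax+r.$$
The substitution $Y=xy+a$ gives $Y^2+xY=x^3+rx^2+a^2$, the usual normal form of an ordinary elliptic curve, with $j=a^{-2}$ \cite[App.A]{silverman}. Thus every ordinary elliptic curve over $k$ is some $E(a,r)$. Adding a constant to $y$ shows that $E(a,r)$ depends only on $a$ and $\tr(r)$. If $u$ is any coordinate on $\P^1$ over $k$ and $\alpha,\beta\in k^*$, then taking $\alpha u$ as a new coordinate gives
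\begin{equation}\label{read}
X_{\alpha u+\beta/u+r}\simeq E(\alpha\beta,r).
\end{equation}

The next lemma is a known congruence for Kloosterman sums \cite{HZ}. The parity count that proves it is folklore.

\begin{lemma}\label{count}
Let $E=E(a,r)$. If $\tr(r)=0$, then $\#E(k)=4N$ with $N\equiv\tr(a)\pmod 2$. If $\tr(r)=1$, then $\#E(k)\equiv2\pmod4$.
\end{lemma}

\begin{proof}
The sets $A=\{x\in k^*\mid\tr(x)=1\}$ and $B=\{x\in k^*\mid\tr(a/x)=1\}$ have $q/2$ elements each. Let $N=\#(A\cap B)$. Then $\tr(x+a/x)$ equals $1$ for $q-2N$ elements of $k^*$, and $0$ for the other $2N-1$. Counting also the two points over $0$ and $\infty$, we find $4N$ points if $\tr(r)=0$, and $2q+2-4N$ points if $\tr(r)=1$. The involution $x\mapsto a/x$ of $k^*$ preserves $A\cap B$ and fixes only $\sqrt a$. Hence $N$ is odd exactly when $\sqrt a\in A\cap B$, that is, when $\tr(a)=1$.
\end{proof}

We call $\sgn(E):=\tr(r)\in\F_2$ the \emph{signature} of $E$; it is the trace of the signature defined in \cite{NR}. By the lemma it is the parity of $\#E(k)/2$. An ordinary elliptic curve over $k$ is determined by its $j$-invariant and its signature.

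\section{Covers of triples of ordinary elliptic curves}

We first extend (\ref{read}) to functions whose two poles are conjugate. Let $\{P,Q\}$ be a Galois stable set of two points of $\P^1$. If both are rational, put $\epsilon=0$ and choose $u\in k(x)$ with divisor $P-Q$. Otherwise they are $x=\theta,\theta^\sigma$ with $\theta\in k_2\setminus k$; put $\epsilon=1$ and $u=(x+\theta)/(x+\theta^\sigma)$, so that $u^\sigma=1/u$.

Say that a pair $(\alpha,\beta)$ of elements of $k_2^*$ has \emph{type $0$} if $\alpha,\beta\in k$, and \emph{type $1$} if $\beta=\alpha^\sigma$. A pair $(\alpha,\alpha)$ with $\alpha\in k^*$ has both types. The functions in $k(x)$ with polar divisor $P+Q$ are exactly
\begin{equation}\label{twopoles}
f=\alpha u+\frac\beta u+r,\qquad (\alpha,\beta)\mbox{ of type }\epsilon,\quad r\in k.
\end{equation}

\begin{lemma}\label{invariants}
For $f$ as in (\ref{twopoles}), the curve $X_f$ has $j$-invariant $(\alpha\beta)^{-2}$ and signature $\tr(r)+\epsilon$.
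\end{lemma}

\begin{proof}
Formula (\ref{read}) settles the case $\epsilon=0$, and applied over $k_2$ it gives the $j$-invariant in general. Let $\epsilon=1$. As $x$ runs over $\P^1(k)$, the element $w=\alpha u(x)$ runs over the $q+1$ elements of $k_2$ of norm $\alpha\beta$, and $f(x)=w+w^\sigma+r$. The involution $w\mapsto w^\sigma$ preserves this value. Its only fixed point is $w=\sqrt{\alpha\beta}$, where the value is $r$. Hence $\#X_f(k)/2$, which is the number of $x\in\P^1(k)$ with $\tr(f(x))=0$, is odd exactly when $\tr(r)=0$.
\end{proof}

\begin{theorem}[Nart-Ritzenthaler]\label{triples}
Let $E_1,E_2,E_3$ be ordinary elliptic curves over $k$, with $j$-invariants $j_1,j_2,j_3$. Put $\eta=\sgn(E_1)+\sgn(E_2)+\sgn(E_3)$ and
$$T_a=\frac{(j_1+j_2+j_3)^2}{j_1j_2j_3},\qquad T_b=\frac{j_1j_2j_3^2}{(j_1j_2+j_1j_3+j_2j_3)^2},$$
where $T_b$ is defined only if its denominator is nonzero.
\begin{enumerate}
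\item The triple has a hyperelliptic Artin-Schreier cover if and only if $1/j_1+1/j_2+1/j_3=0$.
\item The triple has a non-hyperelliptic Artin-Schreier cover if and only if $\tr(T_a)=\eta$, or $T_b$ is defined and $\tr(T_b)=\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a_i=j_i^{-1/2}$ and $s=a_1+a_2+a_3$, so that $s^2=1/j_1+1/j_2+1/j_3$.

Given a cover, write $E_i\to\P^1$ as $X_{f_i}$ for $i=1,2$. By (\ref{genus}), $f_i$ has two simple poles or one triple pole. A triple pole, moved to infinity, would make $f_i$ a cubic polynomial and give $j_i=0$. So the poles are simple. The function $f_3=f_1+f_2$ defines $E_3$ and has only simple poles, hence exactly two. Together with section 1.1, this shows that the covers of the triple are the fibre products given by
$$f_1+f_2+f_3=0,\qquad f_i\mbox{ with exactly two poles, both simple},\qquad X_{f_i}\simeq E_i.$$
The functions $f_1$ and $f_2$ share a pole, since otherwise $f_3$ would have four. There are two cases.\medskip

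\noindent(a) \emph{One common pole.} This pole is fixed by the Galois group, and therefore so is the other pole of each function. Move the three points to $\infty,0,1$. As $f_3$ has poles at $0$ and $1$, the polar parts at $\infty$ cancel. The possible relations are thus
$$f_1=\alpha x+\frac\beta x+r_1,\quad f_2=\alpha(x+1)+\frac\gamma{x+1}+r_2,\quad f_3=\beta\,\frac{x+1}x+\gamma\,\frac x{x+1}+r_3,$$
with $\alpha,\beta,\gamma\in k^*$, $r_i\in k$ and $r_1+r_2+r_3=\alpha+\beta+\gamma$. By (\ref{read}), the $j$-invariants are the required ones when $(\alpha\beta,\alpha\gamma,\beta\gamma)=(a_1,a_2,a_3)$. This system has the unique solution
$$\alpha^4=\frac{j_3}{j_1j_2},\qquad\beta^4=\frac{j_2}{j_1j_3},\qquad\gamma^4=\frac{j_1}{j_2j_3},$$
and then $(\alpha+\beta+\gamma)^4=T_a$. The signatures are the $\tr(r_i)$, and only their sum is constrained. So a cover of kind (a) exists if and only if $\tr(T_a)=\eta$.\medskip

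\noindent(b) \emph{Two common poles.} Now $f_i=\alpha_iu+\beta_i/u+r_i$ as in (\ref{twopoles}), with the same $u$ and $\epsilon$ for all $i$, and $\sum\alpha_i=\sum\beta_i=\sum r_i=0$. By Lemma \ref{invariants}, the $r_i$ can be chosen to give the required signatures if and only if $\epsilon=\eta$. For the $j$-invariants we need two pairs $(\alpha_1,\beta_1)$, $(\alpha_2,\beta_2)$ of type $\eta$ with
$$\alpha_1\beta_1=a_1,\qquad\alpha_2\beta_2=a_2,\qquad(\alpha_1+\alpha_2)(\beta_1+\beta_2)=a_3.$$
The first equation always has a solution, for instance $\alpha_1=\beta_1=\sqrt{a_1}$. Given any solution of it, the substitution $(\lambda,\mu)=(\beta_1\alpha_2,\alpha_1\beta_2)$ permutes the pairs of type $\eta$ and turns the other two equations into
$$\lambda\mu=a_1a_2,\qquad\lambda+\mu=s.$$
So a cover of kind (b) exists if and only if the roots of $Z^2+sZ+a_1a_2$ form a pair of type $\eta$. If $s=0$ there is a double root in $k^*$, and this always holds. If $s\ne0$ the roots are distinct and their type is $\tr(a_1a_2/s^2)$. Since $(a_1a_2/s^2)^2=T_b$, the condition is then $\tr(T_b)=\eta$.\medskip

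It remains to show that a cover $C$ is hyperelliptic if and only if it is of kind (b) and $s=0$. For this we may extend the base field. Note that in case (b), $s=0$ means $\beta_1/\alpha_1=\beta_2/\alpha_2$.

Suppose that these two ratios have a common value $c$. Then $f_i=\alpha_iv+r_i$ with $v=u+c/u$. The subfield $\overline k(v,y_1,y_2)$ has index $2$ in $\overline k(C)$, and it has genus $0$ by (\ref{genus}) and (\ref{split}) applied over the $v$-line. So $C$ is hyperelliptic.

Conversely, let $C$ be hyperelliptic. The hyperelliptic involution is central, and it is not in the group of $C\to\P^1$ because the $E_i$ have genus one. It therefore induces an involution $\iota\ne1$ of $\P^1$ which lifts to every $X_{f_i}$. Thus $f_i\circ\iota+f_i$ has the form $h^2+h$. Having at most simple poles, it is constant, and so $\iota$ permutes the two poles of $f_i$. In characteristic $2$ an involution of $\P^1$ has only one fixed point, so $\iota$ exchanges them. Hence $f_1$ and $f_2$, which share one pole, share both. We are in case (b), with $u\circ\iota=c/u$ for some constant $c$. Since $f_i\circ\iota+f_i$ is constant, $\beta_i=c\alpha_i$ for all $i$, and $s=0$.
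\end{proof}

\noindent{\bf Remark. }The hypothesis $q>2$ of \cite[Thm.3.3]{NR} was not needed. The proof also explains the shape of $T_b$: up to a square root, it is the Arf invariant of the binary quadratic form taking the values $a_1,a_2,a_3$ at $(1,0),(0,1),(1,1)$. This is why its trace is symmetric in $j_1,j_2,j_3$.

\section{Application to maximal curves}

In this section $n\ge3$ is odd, so that $8\mid q$ and $\tr(1)=1$. The \emph{defect} of a genus $3$ curve $C$ over $k$ is $q+1+3m-\#C(k)$, where $m=\lfloor2\sqrt q\rfloor$.

\subsection{Curves of defect $0$ and $3$}

Besides section 1 we need Deuring's theorem, which is also used in \cite{NR}: for every odd integer $t$ with $|t|\le2\sqrt q$, there is an ordinary elliptic curve over $k$ with $q+1+t$ points \cite[Thm.4.1]{waterhouse}.

\begin{theorem}[Nart-Ritzenthaler]\label{main}
Let $t\equiv1,5,7\pmod8$ with $|t|\le2\sqrt q$. Then some genus $3$ curve over $k$ has exactly $q+1+3t$ rational points. In particular, defect $0$ occurs if $m\equiv1,5,7\pmod8$, and defect $3$ occurs if $m\equiv0,2,6\pmod8$.
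\end{theorem}

\begin{proof}
Choose $E=E(a,r)$ with $q+1+t$ points and $r\in\{0,1\}$, and put $f(x)=x+a/x+r$. For $c\in k^*$, consider the fibre product
$$C\colon\quad y^2+y=f(x),\qquad z^2+z=f(x+c).$$
By (\ref{key}) and (\ref{read}), its intermediate curves are $E$, $E$ and $E'=E(a^2/c^2,c)$. By (\ref{split}) it has genus $3$, and it suffices to choose $c$ so that $\#E'(k)=\#E(k)$.

If $t\equiv1\pmod4$, then $\#E(k)\equiv2\pmod4$, so $r=1$ by Lemma \ref{count}. Take $c=1$. Then $E'=E(a^2,1)$, and $(x,y)\mapsto(x^2,y^2)$ induces a bijection from $E(k)$ to $E'(k)$.

If $t\equiv7\pmod8$, then $8\mid\#E(k)$, so $r=0$ and $\tr(a)=0$ by Lemma \ref{count}. Take $c=\sqrt a$. Then $E'=E(a,\sqrt a)\simeq E(a,0)=E$.

For the last assertion take $t=m$ and $t=m-1$, respectively.
\end{proof}

\noindent{\bf Remarks. }
\begin{enumerate}
\item For $q=8$ take $a=r=c=1$. The six elements of $\F_8\setminus\F_2$ satisfy $\tr(x+1/x)=1$ and are permuted by $x\mapsto x+1$. Each has four rational points above it, which gives $24=8+1+3\cdot5$ points.
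\item Taking $t=-m$ gives curves with $q+1-3m$ points when $m\equiv1,3,7\pmod8$, as in \cite{NR}.
\end{enumerate}

\begin{corollary}\label{values}
We have $N_q(3)=q+1+3m$ for $m\equiv1,5,7\pmod8$. We have $N_q(3)=q+1+3m-3$ for $m\equiv0,2,6\pmod8$, provided that $\{2\sqrt q\}<1-4\cos^2(3\pi/7)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{main} and the Serre-Weil bound. The second needs in addition an upper bound, which is unrelated to the construction. We include it for completeness, along the lines of \cite{NR}, and claim no simplification here.

Suppose that $m$ is even and that a genus $3$ curve has defect at most $2$. Write its Weil polynomial as $W=\prod_{i=1}^3(T^2+x_iT+q)$, with $x_i$ real and $|x_i|\le2\sqrt q$. By Serre's list of small defects \cite[Sec.2]{lauter}, one of the following holds, up to order:
\begin{itemize}
\item[(i)] $x_i=m+1-4\cos^2(i\pi/7)$ for $i=1,2,3$;
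\item[(ii)] $x_1=m-1$ and $x_2,x_3=m+(-1\pm\sqrt5)/2$;
\item[(iii)] $x_1=m$.
\end{itemize}
In case (i) the hypothesis gives $x_3>2\sqrt q$, which is impossible. In case (ii), $\prod(T+x_i)$ is a product of two nonconstant monic polynomials in $\Z[T]$ with resultant $\pm1$, and this never happens for a curve \cite[Thm.1(a)]{HL}.

In case (iii), let $v\ge1$ be the $2$-adic valuation of $m$. Then $4^v$ divides $4q-m^2$, and $0<4q-m^2<4\sqrt q$, so $v<n/4+1$. Hence $v<n/3$ if $n\ge13$. For $n\le11$ the even values of $m$ are $22$ and $90$, with $n=7$ and $11$, and again $v<n/3$. The factor $T^2+mT+q$ therefore has a root of valuation $v$. Let $e\ge1$ be the number of roots of $W$ of valuation $v$, with multiplicity. There are as many of valuation $n-v$, so $e\le3$ and $0<ev/n<1$. But in the Newton polygon of an abelian variety, normalized so that $q$ has valuation $1$, each slope times its multiplicity is an integer \cite{manin}. This is a contradiction.
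\end{proof}

\subsection{Infinitely many fields}

\begin{corollary}
Each of the congruences $m\equiv1\pmod4$ and $m\equiv2\pmod4$ holds for infinitely many odd $n$. In particular, $N_q(3)=q+1+3m$ for infinitely many nonsquare $q=2^n$.
\end{corollary}

\begin{proof}
For $n=2l-1$ we have $m=\lfloor2^l\sqrt2\rfloor$, so the last two binary digits of $m$ are the digits of $\sqrt2$ in places $l-1$ and $l$. Since $\sqrt2$ is irrational, its digits are not eventually constant. Hence both blocks $01$ and $10$ occur infinitely often. Now apply Corollary \ref{values}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{melas} G. van der Geer, M. van der Vlugt, Generalized Hamming weights of Melas codes and dual Melas codes, \emph{SIAM J. Discrete Math.} 7 (1994), 554--559.

\bibitem{GV} G. van der Geer, M. van der Vlugt, How to construct curves over finite fields with many points, in \emph{Arithmetic geometry (Cortona, 1994)}, Cambridge Univ. Press, 1997; arXiv:alg-geom/9511005.

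\bibitem{glass} D. Glass, Klein-four covers of the projective line in characteristic two, arXiv:math/0608169.

\bibitem{HZ} T. Helleseth, V. Zinoviev, On $Z_4$-linear Goethals codes and Kloosterman sums, \emph{Des. Codes Cryptogr.} 17 (1999), 269--288.

\bibitem{HL} E. Howe, K. Lauter, Improved upper bounds for the number of points on curves over finite fields, \emph{Ann. Inst. Fourier} 53 (2003), 1677--1737.

\bibitem{kani} E. Kani, M. Rosen, Idempotent relations and factors of Jacobians, \emph{Math. Ann.} 284 (1989), 307--327.

\bibitem{lauter} K. Lauter, Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields, with an appendix by J.-P. Serre, \emph{J. Algebraic Geom.} 10 (2001), 19--36.

\bibitem{manin} Yu. I. Manin, The theory of commutative formal groups over fields of finite characteristic, \emph{Russian Math. Surveys} 18 (1963), no.~6, 1--83.

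\bibitem{mestre} J.-F. Mestre, Courbes de genre $3$ avec $S_3$ comme groupe d'automorphismes, arXiv:1002.4751.

\bibitem{NR} E. Nart, C. Ritzenthaler, Genus $3$ curves with many involutions and application to maximal curves in characteristic $2$, arXiv:0905.0546 (2009). Statement numbers refer to this version.

\bibitem{survey} C. Ritzenthaler, Optimal curves of genus $1$, $2$ and $3$, \emph{Publ. Math. Besan\c{c}on} (2011); arXiv:1101.5871.

\bibitem{silverman} J. H. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem{stich} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{waterhouse} W. C. Waterhouse, Abelian varieties over finite fields, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 2 (1969), 521--560.

\end{thebibliography}

\end{document}
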